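\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wave operators on a singular spectrum]{Past and future wave operators on a singular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the past and future wave operators of two unitary operators with singular spectrum may differ when the commutator, or even the perturbation, has rank three. This disproves a conjecture of Bessonov and Kapustin, which is known to hold in rank two. As an application, we obtain a self-adjoint operator with singular continuous spectrum such that every unitary in its commutant is the scattering operator of a perturbation of rank at most four, the wave operators being strong limits and unitary.
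\end{abstract}

\maketitle

\section{Introduction}

Wave operators compare two unitary evolutions over long times. If $U_1,U_2$ are unitary and $Y$ is a bounded operator between their spaces, the wave operators are the limits of $U_2^nYU_1^{-n}$ as $n\to+\infty$ (the future) and as $n\to-\infty$ (the past). When the commutator $YU_1-U_2Y$ is of trace class, both limits exist on the absolutely continuous subspace. They are usually different, and the scattering operator records the difference; see~\cite{Ya} for this classical theory.

On the singular subspace one has to consider weak limits of averages. Kapustin~\cite{Ka} showed that these may fail to exist already in rank two. Bessonov~\cite{Be} proved that, nevertheless, if $U_1,U_2$ have singular spectral measures and the commutator has rank at most two, then the averaged wave operators of the past and of the future exist simultaneously and coincide. The conjecture of Bessonov and Kapustin~\cite{BK} asserts that this is a general phenomenon: if the spectral measures are singular and the commutator is small, then the averages of
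\begin{equation}\label{eq:conj}
U_2^nYU_1^{-n}-U_2^{-n}YU_1^{n}
\end{equation}
tend weakly to zero. In other words, there should be no scattering on a singular spectrum. The paper~\cite{BK} relates the question to complex symmetric operators and gives sufficient conditions on the kernel of the commutator. As far as we know, it has remained open for trace class commutators, and for each finite rank greater than two.

We show that the conjecture is false in rank three, so that Bessonov's theorem is optimal. In our example the sequence~\eqref{eq:conj} converges weakly to $2iI$, without any averaging. There is also a counterexample with $Y=I$ and $U_2-U_1$ of rank three. In rank four the wave operators can be strong limits and unitary, while the scattering operator is arbitrary. All these results have self-adjoint versions.

The approach has a parallel in the theorem of Chevrot, Fricain and Timotin~\cite{CFT}, according to which a contraction is complex symmetric precisely when its characteristic function is symmetric in suitable bases. There the symmetry of an operator is decided on its defect spaces, and it is automatic when these have dimension one; the proof carries the symmetry over to a space spanned by two isometries. Here the commutator plays a part similar to that of the characteristic function. It is prescribed through a $3\times3$ matrix function, chosen so as to violate the symmetry that identifies past and future. The building block is a contraction with defect indices one, whose conjugation lowers the rank from four to three. A space spanned by two isometries then converts commutators into perturbations.

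Section~2 contains the symmetry criterion and the building block. The counterexample is constructed in Section~3. Section~4 deals with perturbations of rank three, and the last section with the scattering operator.

\section{Preliminaries}

\subsection{Conjugations and commutators}
All operators are bounded. We write $[A,Y]=AY-YA$, and $a\otimes b$ for the operator $f\mapsto\langle f,b\rangle a$. A \emph{conjugation} is an antilinear isometric involution $C$, and $Y$ is \emph{$C$-symmetric} if $Y=CY^*C$; see~\cite{GP}.

Let $\mu$ be a compactly supported probability measure on the real line, $A$ the multiplication by $x$ on $L^2(\mu)$, and $Cf=\bar f$. An operator is called \emph{real} if it commutes with $C$. We put
\[
Y(t)=e^{itA}Ye^{-itA}.
\]
Since $Ce^{itA}C=e^{-itA}$, we have
\begin{equation}\label{eq:reversal}
Y(-t)=CY(t)C\qquad\text{if $Y$ is real.}
\end{equation}
An operator \emph{has kernel} $K\in L^2(\mu\times\mu)$ if it is given by $f\mapsto\int K(\cdot,y)f(y)\,d\mu(y)$.

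The next lemma is the analogue, in this setting, of the criterion of~\cite{CFT}. Its substance is in~\cite{BK}, and we recall it because it shows what a counterexample has to avoid.

\begin{Lem}\label{le:sym}
Suppose $[A,Y]$ has kernel $K$. Then $Y$ is $C$-symmetric if and only if $K(x,y)=-K(y,x)$ almost everywhere. In this case $\frac1s\int_0^s(Y(t)-Y(-t))\,dt\to0$ weakly as $s\to\infty$.
\end{Lem}

\begin{proof}
The commutator of $A$ with $Y'=Y-CY^*C$ has kernel $K(x,y)+K(y,x)$. If this vanishes, then $Y'$ is a multiplication operator, hence $C$-symmetric; since $CY'^*C=-Y'$, we get $Y'=0$. The converse is clear.

If $Y$ is $C$-symmetric and $M_s=\frac1s\int_0^sY(t)\,dt$, the average in the statement is $M_s-CM_s^*C$. Each weak cluster point of $M_s$ commutes with $A$, and is therefore $C$-symmetric. The conclusion follows by weak compactness.
\end{proof}

\subsection{The building block}
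Fix $0<g\le1$ and $n\ge3$, and let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^{n+1}$. Define
\[
Te_0=Te_n=0,\qquad Te_j=e_{j+1}\quad(1\le j<n).
\]
On $e_0^\perp$ this is the model operator with characteristic function $z^n$. Its defect indices are one, so it is complex symmetric~\cite{CFT,GP}, and its conjugation reverses the order of $e_1,\dots,e_n$. We use the corresponding linear symmetry,
\[
Re_0=e_0,\qquad Re_j=e_{n+1-j}\quad(1\le j\le n),
\]
which satisfies $RTR=T^*$. Put
\[
H=T+T^*+g(e_0\otimes e_1+e_1\otimes e_0),\qquad D=\tfrac12(T-T^*),\qquad Z=(I+R)D.
\]
Then $\|H\|\le2$, $\|D\|\le1$ and $RD=-DR$, whence
\begin{equation}\label{eq:Z}
\|Z\|\le2,\qquad Ze_0=Z^*e_0=0,\qquad Z-Z^*=2D.
\end{equation}

As $H$ is a Jacobi matrix, $e_0$ is cyclic. We identify $\mathbb C^{n+1}$ with $L^2(\nu)$, where $\nu$ is the spectral measure of $e_0$, carried by the set $\sigma\subset[-2,2]$ of the $n+1$ eigenvalues. Then $H$ is the multiplication by the variable $\xi$, and $e_j$ becomes a real polynomial $p_j$, with
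\begin{equation}\label{eq:pol}
p_0=1,\qquad p_1=\xi/g,\qquad p_2=\xi^2/g-g.
\end{equation}
Let $z(\xi,\eta)$ be the kernel of $Z$ with respect to $\nu$; it is real. It will be essential that the bound in the next lemma does not depend on $n$.

\begin{Lem}\label{le:kernel}
There are real functions $\alpha,\beta,b$ on $\sigma$, bounded in modulus by $5/g$, such that
\[
(\xi-\eta)z(\xi,\eta)=b(\eta)-b(\xi)+\alpha(\xi)\bigl(\beta(\eta)-\beta(\xi)\bigr),\qquad\xi,\eta\in\sigma.
\]
\end{Lem}

\begin{proof}
We have $[T+T^*,D]=T^*T-TT^*=e_1\otimes e_1-e_n\otimes e_n$, and $R$ commutes with $T+T^*$. Together with~\eqref{eq:Z}, this gives
\[
[H,Z]=\alpha\otimes\beta+e_0\otimes b-a\otimes e_0,
\]
where $\alpha=e_1+e_n$, $\beta=e_1-e_n$, $a=gZe_1$ and $b=gZ^*e_1=\frac g2(e_{n-1}-e_2)$. Thus
\[
(\xi-\eta)z(\xi,\eta)=\alpha(\xi)\beta(\eta)+b(\eta)-a(\xi).
\]
Taking $\xi=\eta$ we find $a=\alpha\beta+b$, and the formula follows.

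Fix $\xi\in\sigma$, and set $q_0=g$, $q_j=p_j(\xi)$ for $1\le j\le n$, and $q_{n+1}=0$. Then $\xi q_j=q_{j-1}+q_{j+1}$ for $1\le j\le n$, so $q_j^2-\xi q_jq_{j+1}+q_{j+1}^2$ does not depend on $j$. Comparing $j=n$ with $j=0$, we get $q_n^2=g^2-\xi^2+\xi^2/g^2\le5/g^2$. Hence $|q_n|\le3/g$ and $|q_{n-1}|=|\xi q_n|\le6/g$. By~\eqref{eq:pol}, $|q_1|\le2/g$ and $|q_2|\le4/g$. The bounds follow.
\end{proof}

The self-adjoint operator $-iD$ is a normalized velocity. For small $g$ the state $e_0$ decays into a wave travelling at almost maximal speed, until it meets the far end of the chain.

\begin{Lem}\label{le:time}
For each $0<g\le1$ there exists $\tau(g)>0$ with the following property. Given $t_*\ge0$, for all sufficiently large $n$ every atom of $\nu$ has mass at most $1/2$, and $\psi(t)=e^{-itH}e_0$ satisfies
\begin{equation}\label{eq:good}
|\langle\psi(t),e_0\rangle|<g,\qquad\|(D-i)\psi(t)\|<g,\qquad|\langle RD\psi(t),\psi(t)\rangle|<g
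\end{equation}
whenever $\tau(g)\le t\le t_*$.
\end{Lem}

\begin{proof}
Consider first the case $n=\infty$, in which $T,H,D$ act on $\ell^2$. Let $m_0(\zeta)=\langle(T+T^*-\zeta)^{-1}e_1,e_1\rangle$; its boundary values on $[-2,2]$ are $\frac12(-\xi+i\sqrt{4-\xi^2})$. We have $\langle(H-\zeta)^{-1}e_0,e_0\rangle=-(\zeta+g^2m_0(\zeta))^{-1}$, and this function extends continuously from the upper half-plane to $[-2,2]$. Therefore the spectral measure of $e_0$ is $\rho(\xi)\,d\xi$, with
\[
\rho(\xi)=\frac{g^2\sqrt{4-\xi^2}}{2\pi\bigl(g^4+(1-g^2)\xi^2\bigr)},\qquad|\xi|\le2.
\]
The coordinates of $\psi(t)$ are $\psi_j(t)=\int e^{-it\xi}p_j(\xi)\rho(\xi)\,d\xi$. In particular $\psi_0(t)\to0$.

Since $[H,D]=e_1\otimes e_1-\frac g2(e_0\otimes e_2+e_2\otimes e_0)$, we have
\[
\frac d{dt}\langle-iD\psi(t),\psi(t)\rangle=|\psi_1(t)|^2-g\operatorname{Re}\bigl(\psi_0(t)\overline{\psi_2(t)}\bigr).
\]
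The right hand side is even in $t$, and $De_0=0$. Plancherel's theorem and~\eqref{eq:pol} yield
\begin{align*}
\lim_{t\to+\infty}\langle-iD\psi(t),\psi(t)\rangle
&=\pi\int(p_1^2-gp_2)\rho^2\,d\xi=\frac12\int\sqrt{4-\xi^2}\,\rho\,d\xi\\
&\ge\frac14\int(4-\xi^2)\rho\,d\xi=1-\frac{g^2}4,
\end{align*}
because $\int\xi^2\rho\,d\xi=\|He_0\|^2=g^2$. From $0\le I+iD\le2I$ it follows that
\[
\|(D-i)\psi\|^2=\|(I+iD)\psi\|^2\le2\langle(I+iD)\psi,\psi\rangle,
\]
and the last quantity has a limit not exceeding $g^2/2$. So we may choose $\tau(g)$ such that the first two inequalities in~\eqref{eq:good} hold for $n=\infty$ and all $t\ge\tau(g)$.

Now extend the finite matrices by zero to $\ell^2$. As $n\to\infty$, $H$ and $D$ converge strongly to their infinite versions, and $RD\to0$ weakly. The vectors $\psi(t)$ converge uniformly on $[0,t_*]$, and their limits form a compact set. This gives~\eqref{eq:good} for large $n$. Finally, $\nu$ converges weakly to a measure without atoms, so its largest atom tends to zero.
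\end{proof}

\section{The main theorem}

We keep the notation of Subsection~2.1.

\begin{Thm}\label{th:main}
There exists a probability measure $\mu$ without atoms, whose support is a subset of $[-1,1]$ of Lebesgue measure zero, such that $e^{itA}\to0$ weakly as $|t|\to\infty$ and the following holds. For every real $h\in L^\infty(\mu)$ with $\|h\|_\infty\le1$ there is a real operator $Y$ on $L^2(\mu)$ such that, if $X=(Y-Y^*)/2i$, then:
\begin{enumerate}
\item[\rm(i)] $[A,Y]$ has a bounded real kernel, $\rank[A,Y]\le3$, and $\rank[A,X]\le4$;
\item[\rm(ii)] $Y(t)\to\pm ih(A)$ weakly as $t\to\pm\infty$;
\item[\rm(iii)] $X(t)\to\pm h(A)$ strongly as $t\to\pm\infty$.
\end{enumerate}
\end{Thm}

The measure will live on a Cantor set, with one building block attached to each interval of the construction. Two familiar devices enter the proof: widely separated time scales, as in Pearson's examples~\cite{Pe}, and the comparison of a singular integral with an operator that acts separately on each space of martingale differences, as in the $T(1)$ theory~\cite{DJ}. To keep the rank from growing, we multiply the data of the blocks in the group of unipotent $3\times3$ matrices, using the identity
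\begin{equation}\label{eq:heis}
\bigl(\Gamma(x)^{-1}\Gamma(y)\bigr)_{13}=w(y)-w(x)-u(x)\bigl(v(y)-v(x)\bigr),\quad
\Gamma=\begin{pmatrix}1&u&w\\0&1&v\\0&0&1\end{pmatrix}.
\end{equation}

\begin{proof}
\emph{Step 1. The measure.}
We construct a tree of closed intervals, called nodes. A node $Q=[c_Q-3\ell_Q,c_Q+3\ell_Q]$ carries a mass $m_Q$ and a parameter $g_Q\in(0,1]$. The root is $[-1,1]$, with mass and parameter equal to~$1$. The nodes are listed generation by generation as $Q_1,Q_2,\dots$, and the children of $Q_k$ are created at stage $k$. We also define numbers $t_k$ and $\delta_k$, starting from $t_1=0$ and $\delta_0=1$.

At stage $k$ the node $Q=Q_k$ and the numbers $t_k,\delta_{k-1}$ are known. We make four choices, in the following order.

(a) Choose $n$ as in Lemma~\ref{le:time}, for $g=g_Q$ and $t_*=\ell_Qt_k$. The objects of Subsection~2.2 corresponding to this $g$ and $n$ receive the subscript $Q$. There will be one child $Q_\xi$ for each $\xi\in\sigma_Q$, with centre $c_\xi=c_Q+\ell_Q\xi$, mass $m_Q\nu_Q(\{\xi\})$ and parameter $1/(k+1)$.

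Put $s_Q=\ell_Q/m_Q$. For real $\kappa,d$ with $|\kappa|\le1$, $|d|\le2$, and for $\xi\in\sigma_Q$, define
\[
\gamma_Q^{\kappa,d}(\xi)=\begin{pmatrix}
1&-\kappa\sqrt{s_Q}\,\alpha_Q(\xi)&s_Q\bigl(\kappa b_Q(\xi)-d\xi\bigr)\\
0&1&\sqrt{s_Q}\,\beta_Q(\xi)\\
0&0&1\end{pmatrix}.
\]
By Lemma~\ref{le:kernel} and~\eqref{eq:heis}, for $\xi\ne\eta$ we have
\begin{equation}\label{eq:exact}
\frac{\bigl(\gamma_Q^{\kappa,d}(\xi)^{-1}\gamma_Q^{\kappa,d}(\eta)\bigr)_{13}}{c_\xi-c_\eta}=\frac{d+\kappa z_Q(\xi,\eta)}{m_Q}.
\end{equation}
Moreover, whatever the value of $n$,
\begin{equation}\label{eq:size}
\|\gamma_Q^{\kappa,d}(\xi)-I\|\le10(\sqrt{s_Q}+s_Q)/g_Q.
\end{equation}

(b) By~\eqref{eq:exact} and compactness, we can choose $0<\delta_k\le\delta_{k-1}/2$ such that
\begin{equation}\label{eq:approx}
\left|\frac{\bigl(G^{-1}\gamma_Q^{\kappa,d}(\xi)^{-1}\gamma_Q^{\kappa,d}(\eta)G'\bigr)_{13}}{x-y}-\frac{d+\kappa z_Q(\xi,\eta)}{m_Q}\right|\le1
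\end{equation}
for all $\kappa,d$ as above and all $\xi\ne\eta$, provided that $\|G-I\|$, $\|G'-I\|$, $|x-c_\xi|$ and $|y-c_\eta|$ are at most $\delta_k$.

(c) Give all the children the same value $\ell_{Q_\xi}=\lambda_k>0$. We take it so small that the children are disjoint subintervals of $Q$ of total length at most $|Q|/2$, that
\begin{equation}\label{eq:lambda}
3\lambda_k\le\delta_k,\qquad3\lambda_kt_k\le g_Q,
\end{equation}
and that the right hand side of~\eqref{eq:size}, written for any child, is at most $\delta_k/4$.

(d) Put $t_{k+1}=\max\{t_k+1,\ \tau(1/(k+1))/\lambda_k\}$.

This completes the induction. Let $\mu$ be the probability measure with $\mu(Q)=m_Q$ for all nodes. The nodes of generation $r$ have masses at most $2^{-r}$ and total length at most $2^{1-r}$. Hence $\mu$ has no atoms and its support has Lebesgue measure zero. Call \emph{step function} a function that is constant on each node of some generation; step functions are dense in $L^2(\mu)$.

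\smallskip
\emph{Step 2. A block diagonal operator.}
For each node put $\chi_Q=m_Q^{-1/2}1_Q$, and define an isometry $\iota_Q:L^2(\nu_Q)\to L^2(\mu)$ by
\[
\iota_Q\varphi=m_Q^{-1/2}\sum_{\xi\in\sigma_Q}\varphi(\xi)1_{Q_\xi}.
\]
Then $\iota_Qe_0=\chi_Q$. The space $\HH_Q=\iota_Q(e_0^\perp)$ consists of the functions supported in $Q$, constant on its children, and of mean zero; these spaces are mutually orthogonal.

Fix $h$, and let $h_Q$ be its mean over $Q$ with respect to $\mu$. By~\eqref{eq:Z}, the series
\[
Y_0=\sum_Qh_Q\,\iota_QZ_Q\iota_Q^*
\]
is an orthogonal sum of operators on the spaces $\HH_Q$. It defines a real operator with $\|Y_0\|\le2$. Let $Y_{0,r}$ be the sum over the nodes of generation less than $r$, and put $d_Q=\langle Y_0\chi_Q,\chi_Q\rangle\in[-2,2]$.

The term indexed by $Q$ has kernel $h_Qz_Q(\xi,\eta)/m_Q$ on $Q_\xi\times Q_\eta$, and zero outside $Q\times Q$. The terms indexed by the strict ancestors of $Q$ have constant kernels on $Q\times Q$, while all other terms annihilate $\chi_Q$; so these constants add up to $d_Q/m_Q$. Two distinct points $x,y\in\supp\mu$ determine a unique node $Q$ such that $x\in Q_\xi$, $y\in Q_\eta$ with $\xi\ne\eta$. If $r$ exceeds the generation of this node, the kernel of $Y_{0,r}$ at $(x,y)$ is therefore
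\[
k_0(x,y)=\frac{d_Q+h_Qz_Q(\xi,\eta)}{m_Q}.
\]

\smallskip
\emph{Step 3. A compact correction.}
For $x\in Q_\xi$ write $\gamma_Q(x)=\gamma_Q^{h_Q,d_Q}(\xi)$. For $x\in\supp\mu$, let $Q^j(x)$ be the node of generation $j$ containing $x$, let $c_j(x)$ be its centre, and put
\[
\Gamma_r(x)=\gamma_{Q^0(x)}(x)\,\gamma_{Q^1(x)}(x)\cdots\gamma_{Q^{r-1}(x)}(x),\qquad
K_r(x,y)=\bigl(\Gamma_r(x)^{-1}\Gamma_r(y)\bigr)_{13}.
\]
The strict descendants of $Q_k$ that contain $x$ are created at distinct stages, starting with stage $k$. By (c), the distances of their factors from $I$ add up to at most $\delta_k/2$. Any product of these factors is thus within $e^{\delta_k/2}-1\le\delta_k$ of $I$. In particular $\Gamma_r$ converges uniformly to a bounded function $\Gamma$ of the form in~\eqref{eq:heis}, with real entries $u,v,w$. Consequently $K_r$ converges uniformly to
\[
K(x,y)=w(y)-w(x)-u(x)\bigl(v(y)-v(x)\bigr).
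\]

Let $L_r$ be the operator whose kernel is
\[
\frac{K_r(x,y)}{c_r(x)-c_r(y)}-k_0(x,y)\quad\text{if }Q^r(x)\ne Q^r(y),
\]
and zero otherwise. In the first case, let $Q=Q_k$ be the smallest node containing $x$ and $y$. The factors belonging to the strict ancestors of $Q$ are the same for $x$ and $y$, and they cancel in $\Gamma_r(x)^{-1}\Gamma_r(y)$. What is left has the form in~\eqref{eq:approx}, with $G$ and $G'$ within $\delta_k$ of $I$. By~\eqref{eq:lambda}, $c_r(x)$ and $c_r(y)$ are within $\delta_k$ of $c_\xi$ and $c_\eta$. Hence the kernel of $L_r$ is bounded by $1$. It converges at every point off the diagonal, and the diagonal has measure zero. So $L_r$ converges in Hilbert--Schmidt norm to a real operator $L$. We define
\[
Y=Y_0+L.
\]

Let $A_r$ be the multiplication by $c_r$. Then $[A_r,Y_{0,r}+L_r]$ has kernel $K_r$. Indeed, this is the definition of $L_r$ when $Q^r(x)\ne Q^r(y)$, and both kernels vanish when $Q^r(x)=Q^r(y)$. Since $A_r\to A$ in norm and $Y_{0,r}+L_r\to Y$ strongly, $[A,Y]$ has kernel $K$. Thus
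\[
[A,Y]=1\otimes w+(uv-w)\otimes1-u\otimes v.
\]
The operator $2i[A,X]=[A,Y]+[A,Y]^*$ has kernel
\begin{equation}\label{eq:symmpart}
K(x,y)+K(y,x)=\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr),
\end{equation}
and so its rank is at most four. This proves (i).

\smallskip
\emph{Step 4. Large times.}
Let $\PP_k$ be the set of nodes that exist and have no children when stage $k$ begins. It is a finite partition of $\supp\mu$ and contains $Q_k$. Every node eventually leaves $\PP_k$, so
\[
\varepsilon_k=\max\{g_Q+m_Q^{1/2}:Q\in\PP_k\}\longrightarrow0,
\]
and a given step function is constant on the members of $\PP_k$ for large $k$. The functions $h_k=\sum_{Q\in\PP_k}h_Q1_Q$ therefore tend to $h$ in $L^2(\mu)$.

Suppose $t_k\le t\le t_{k+1}$, and let $Q\in\PP_k$, $Q\ne Q_k$. Then $Q$ was created at a stage $l<k$, and $Q=Q_j$ for some $j>k$. Hence $t_{l+1}\le t\le t_j$, and (d) gives
\[
\tau(g_Q)\le\ell_Qt\le\ell_Qt_j.
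\]
By (a), the vector $\psi_Q=e^{-i\ell_QtH_Q}e_0$ satisfies~\eqref{eq:good} with $g=g_Q$. On the child $Q_\xi$ the function $e^{-itc_Q}\iota_Q\psi_Q$ equals $m_Q^{-1/2}e^{-itc_\xi}$. So~\eqref{eq:lambda}, applied at stage $j$, yields
\[
\|e^{-itA}\chi_Q-e^{-itc_Q}\iota_Q\psi_Q\|\le3\lambda_jt\le g_Q.
\]
Put
\[
\varphi_Q=e^{-itc_Q}\iota_Q\bigl(\psi_Q-\langle\psi_Q,e_0\rangle e_0\bigr)\in\HH_Q,\qquad X_0=(Y_0-Y_0^*)/2i.
\]
By~\eqref{eq:Z},
\[
\langle Y_0\varphi_Q,\varphi_Q\rangle=h_Q\langle(D_Q+R_QD_Q)\psi_Q,\psi_Q\rangle,\qquad
X_0\varphi_Q=h_Qe^{-itc_Q}\iota_Q(-iD_Q)\psi_Q.
\]
It follows from~\eqref{eq:good} that each of the three quantities
\[
\|e^{-itA}\chi_Q-\varphi_Q\|,\qquad
|\langle Y_0\varphi_Q,\varphi_Q\rangle-ih_Q|,\qquad
\|X_0\varphi_Q-h_Qe^{-itA}\chi_Q\|
\]
is at most $2g_Q$. All the functions appearing here are supported in $Q$.

Let $f,f'$ be step functions bounded by $1$, and let $k$ be so large that they are constant on the members of $\PP_k$. Put
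\[
f_t=\sum_{Q\in\PP_k\setminus\{Q_k\}}\langle f,\chi_Q\rangle\varphi_Q,
\]
and define $f'_t$ in the same way. The members of $\PP_k$ are disjoint, and the omitted one has mass at most $\varepsilon_k^2$. Summing the preceding estimates, we obtain
\begin{gather*}
\|e^{-itA}f-f_t\|\le3\varepsilon_k,\qquad
|\langle Y_0f_t,f'_t\rangle-i\langle hf,f'\rangle|\le3\varepsilon_k,\\
\|X_0f_t-e^{-itA}(h_kf)\|\le3\varepsilon_k.
\end{gather*}
Moreover $\langle f_t,f'\rangle=0$, because each $\varphi_Q$ has mean zero. By density we conclude that, as $t\to+\infty$, $e^{-itA}\to0$ weakly, $Y_0(t)\to ih(A)$ weakly, and $X_0(t)\to h(A)$ strongly. Taking adjoints, we see that $e^{-itA}\to0$ weakly as $t\to-\infty$ too.

Since $L$ is compact, $L(t)$ and $L^*(t)$ tend to zero strongly. This proves (ii) and (iii) for $t\to+\infty$. The operators $Y$ and $iX$ are real, so the limits as $t\to-\infty$ follow from~\eqref{eq:reversal}.
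\end{proof}

The conjecture was stated for unitary operators, and a further compact correction takes us to that setting.

\begin{Cor}\label{co:unitary}
Let $U=e^{iA}$, with $A$ and $h$ as in Theorem~\ref{th:main}. There is an operator $\widetilde Y$ such that, if $\widetilde X=(\widetilde Y-\widetilde Y^*)/2i$, then $\rank[U,\widetilde Y]\le3$, $\rank[U,\widetilde X]\le4$, and, as $n\to\pm\infty$,
\[
U^n\widetilde YU^{-n}\to\pm ih(A)\ \text{ weakly},\qquad U^n\widetilde XU^{-n}\to\pm h(A)\ \text{ strongly}.
\]
In particular, the conjecture of Bessonov and Kapustin is false for commutators of rank three.
\end{Cor}

\begin{proof}
The function $\omega(s)=\frac1{2\sin(s/2)}-\frac1s$, with $\omega(0)=0$, is continuous on $[-2,2]$. Let $\widetilde Y$ be the sum of $Y$ and of the operator with kernel $K(x,y)\omega(x-y)$. The added term is compact, so the limits are those of Theorem~\ref{th:main}.

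From $[A^m,Y]=\sum_{j<m}A^j[A,Y]A^{m-1-j}$ one sees that $[U,Y]$ has kernel $K(x,y)(e^{ix}-e^{iy})/(x-y)$. Hence $[U,\widetilde Y]$ has kernel
\[
K(x,y)\frac{e^{ix}-e^{iy}}{2\sin((x-y)/2)}=ie^{ix/2}K(x,y)e^{iy/2};
\]
that is, $[U,\widetilde Y]=ie^{iA/2}[A,Y]e^{iA/2}$. Since $[U,\widetilde Y^*]=U[U,\widetilde Y]^*U$, the same relation holds between $\widetilde Y^*$ and $Y^*$, and then between $\widetilde X$ and $X$. This gives the ranks.

Finally, take $h=1$. The spectrum of $U$ has measure zero, while $U^n\widetilde YU^{-n}-U^{-n}\widetilde YU^n\to2iI$ weakly as $n\to+\infty$. The Ces\`aro and Abel means have the same limit.
\end{proof}

By the theorem of Bessonov quoted in the introduction, three is the smallest rank for which this can happen. Note also that~\eqref{eq:symmpart} is exactly the obstruction to symmetry that appears in Lemma~\ref{le:sym}.

\section{Perturbations of rank three}

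One might hope to save the conjecture by restricting it to $Y=I$, that is, to perturbations. We show that this is not possible. As in the proof of the main theorem of~\cite{CFT}, we work in a space spanned by two isometries with a prescribed angle operator, and define a conjugation on their ranges. The use of a commutator identity to correct an operator on such a space is familiar from abstract interpolation~\cite{KKY}; examples with a perturbation of rank two appear in~\cite{Ka}.

\begin{Prop}\label{pr:model}
Let $A$ be a self-adjoint operator on a Hilbert space $\HH$, and suppose $\|Y\|<1$ and $\rank[A,Y]=r<\infty$. There exist a Hilbert space $\mathfrak H$, isometries $\pi,\pi_*:\HH\to\mathfrak H$, and self-adjoint operators $A_1,A_2$ on $\mathfrak H$, such that:
\begin{enumerate}
\item[\rm(i)] $\pi_*^*\pi=Y$, $A_1\pi=\pi A$ and $A_2\pi_*=\pi_*A$;
\item[\rm(ii)] $A_2-A_1$ is positive, of rank at most $r$;
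\item[\rm(iii)] the spectra of $A_1$ and $A_2$ are at most countable outside the spectrum of $A$.
\end{enumerate}
If a conjugation on $\HH$ commutes with $A$ and $Y$, one can arrange that a conjugation on $\mathfrak H$ commutes with $A_1$ and $A_2$.
\end{Prop}

\begin{proof}
Let $\mathfrak H$ be $\HH\oplus\HH$ with the equivalent scalar product given by the positive invertible matrix $\left(\begin{smallmatrix}I&Y^*\\Y&I\end{smallmatrix}\right)$. Put $\pi f=f\oplus0$ and $\pi_*f=0\oplus f$. These maps are isometries, and $\pi_*^*\pi=Y$.

Write $[A,Y]=\sum_{k=1}^ra_k\otimes b_k$, and define $p_k,q_k\in\mathfrak H$ by
\[
\langle\pi f+\pi_*f',p_k\rangle=\langle f,b_k\rangle,\qquad
\langle\pi f+\pi_*f',q_k\rangle=\langle f',a_k\rangle.
\]
Thus $q_k\perp\pi\HH$ and $p_k\perp\pi_*\HH$. Let $N=A\oplus A$. For $F=\pi f+\pi_*f'$ and $G=\pi g+\pi_*g'$ we have
\[
\langle NF,G\rangle-\langle F,NG\rangle=\langle f',[A,Y]g\rangle-\langle[A,Y]f,g'\rangle.
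\]
This means that, in $\mathfrak H$, $N-N^*=\sum_k(p_k\otimes q_k-q_k\otimes p_k)$. Consequently the operators
\[
A_1=N-\sum_k(p_k+q_k)\otimes q_k,\qquad A_2=N+\sum_k(p_k+q_k)\otimes p_k
\]
are self-adjoint. They satisfy (i), and $A_2-A_1=\sum_k(p_k+q_k)\otimes(p_k+q_k)$. Being finite rank perturbations of $N$, they have the same essential spectrum as $N$, whence (iii).

If a conjugation $C$ commutes with $A$ and $Y$, we may choose $a_k$ and $b_k$ fixed by $C$. Then $\pi f+\pi_*f'\mapsto\pi Cf+\pi_*Cf'$ is a conjugation on $\mathfrak H$ that commutes with $N$ and fixes $p_k$ and $q_k$. It therefore commutes with $A_1$ and $A_2$.
\end{proof}

\begin{Thm}\label{th:three}
{\rm(i)} There exist self-adjoint operators $A_1\le A_2$, with spectra of Lebesgue measure zero and $\rank(A_2-A_1)\le3$, and vectors $f_1,f_2$, such that
\[
\lim_{t\to\pm\infty}\langle e^{itA_2}e^{-itA_1}f_1,f_2\rangle=\pm i.
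\]
Moreover, $A_1$ and $A_2$ commute with a common conjugation.

{\rm(ii)} There exist unitary operators $U_1,U_2$, with spectra of Lebesgue measure zero and $\rank(U_2-U_1)\le3$, and vectors $f_1,f_2$, such that
\[
\lim_{n\to\pm\infty}\langle U_2^nU_1^{-n}f_1,f_2\rangle=\pm i.
\]
\end{Thm}

\begin{proof}
(i)\quad Take $A,Y$ from Theorem~\ref{th:main}, with $h=1$. Choose $c>0$ with $c\|Y\|<1$, and apply Proposition~\ref{pr:model} to $A$ and $cY$. Then
\[
\pi_*^*e^{itA_2}e^{-itA_1}\pi=cY(t),
\]
and we may take $f_1=\pi1$, $f_2=c^{-1}\pi_*1$.

(ii)\quad Take $U,\widetilde Y$ from Corollary~\ref{co:unitary}, with $h=1$. The self-adjoint operator $A'=\tan(A/2)=2i(I+U)^{-1}-iI$ satisfies $\rank[A',\widetilde Y]\le3$. Apply Proposition~\ref{pr:model} to $A'$ and $c\widetilde Y$, with $c>0$ small, and put $U_j=(I+iA_j)(I-iA_j)^{-1}$. By the resolvent identity, $\rank(U_2-U_1)\le3$. Also $U_1\pi=\pi U$ and $U_2\pi_*=\pi_*U$, so $\pi_*^*U_2^nU_1^{-n}\pi=cU^n\widetilde YU^{-n}$. We conclude as before.
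\end{proof}

\begin{remark}
The conjugation used in~\cite{CFT} exchanges the ranges of the two isometries. Its analogue here, $\pi f+\pi_*f'\mapsto\pi_*Cf+\pi Cf'$, is isometric exactly when $Y$ is $C$-symmetric, and then Lemma~\ref{le:sym} forces past and future to agree. The conjugation in Proposition~\ref{pr:model} preserves each range. It expresses invariance under time reversal, which by Theorem~\ref{th:three} does not have the same effect.
\end{remark}

\section{The scattering operator}

If $B$ is self-adjoint and the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itB}e^{-itA}$ exist and are unitary, the \emph{scattering operator} $S=W_+^*W_-$ is a unitary commuting with $A$. For a singular spectrum and a perturbation of finite rank, the conjecture would give $S=I$. In fact there is no restriction on $S$ at all.

\begin{Thm}\label{th:scatt}
Let $A$ be the operator of Theorem~\ref{th:main}, whose spectrum is simple and purely singular continuous, and let $S$ be any unitary operator commuting with $A$.
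\begin{enumerate}
\item[\rm(i)] There is a real self-adjoint operator $B$, with $\rank(B-A)\le4$, such that the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itB}e^{-itA}$ exist, are unitary, and satisfy $W_+^*W_-=S$.
\item[\rm(ii)] If $U=e^{iA}$, there is a unitary operator $U'$, with $\rank(U'-U)\le4$, such that the strong limits $W_\pm=\lim_{n\to\pm\infty}U'^{\,n}U^{-n}$ exist, are unitary, and satisfy $W_+^*W_-=S$.
\end{enumerate}
\end{Thm}

\begin{proof}
We have $S=e^{i\theta(A)}$, where $\theta$ is a measurable function with values in $(-\pi,\pi]$. Apply Theorem~\ref{th:main} to $h=-\tan(\theta/4)$, and put
\[
V=(I+iX)(I-iX)^{-1}=2(I-iX)^{-1}-I,\qquad B=V^*AV.
\]
The operator $V$ is unitary, and it is real because $iX$ is real. The difference
\[
B-A=V^*[A,V]=2iV^*(I-iX)^{-1}[A,X](I-iX)^{-1}
\]
has rank at most four.

The self-adjoint operators $X(t)$ converge strongly, hence so do their resolvents. Therefore, as $t\to\pm\infty$,
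\[
V(t)\to\bigl(I\pm ih(A)\bigr)\bigl(I\mp ih(A)\bigr)^{-1}=e^{\mp i\theta(A)/2}\quad\text{strongly}.
\]
Since $e^{itB}e^{-itA}=V^*V(t)$, the wave operators exist and $W_\pm=V^*e^{\mp i\theta(A)/2}$. They are unitary, and $W_+^*W_-=e^{i\theta(A)}=S$.

For (ii), form $V$ from the operator $\widetilde X$ of Corollary~\ref{co:unitary}, put $U'=V^*UV$, and repeat the argument.
\end{proof}

\begin{remark}
Theorem~\ref{th:three} determines the smallest rank of a perturbation for which past and future can differ. For the stronger conclusion of Theorem~\ref{th:scatt} we know only that rank two is impossible when $S\ne I$, by~\cite{Be}, and that rank four suffices. We have not decided whether rank three can occur there.
\end{remark}

\end{document}
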